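# The optimal rate in the averaging principle for diffusions in foliated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion moving along the compact leaves of a foliation is perturbed by a drift of size $\varepsilon$. We determine the best general rate at which its transversal component approaches the averaged ODE. The rate is $\bar\eta(|\ln\varepsilon|)$, where $\bar\eta$ measures the convergence of *expected* time averages on the leaves. The bound holds in every $L^p$, and pathwise outside an event of probability $\exp(-\varepsilon^{-1+o(1)})$. For every possible order of decay of $\bar\eta$, it is attained by a smooth system with uniquely ergodic leaves. We also give conditions for polynomial rates, including the sharp rate $\sqrt\varepsilon$ on uniquely ergodic hypoelliptic leaves.

## 1. Introduction and set-up

When a slow motion is driven by a much faster one, it should feel only the statistics of the fast motion. Averaging principles justify this replacement and estimate its cost; see Freidlin and Wentzell [6] and Kifer [16]. For nondegenerate fast diffusions, the cost is of order $\sqrt\varepsilon$ in the ratio $\varepsilon$ of the time scales, as in Bakhtin and Kifer [1] and Röckner, Sun and Xie [21]. Dissipativity can replace nondegeneracy; see Kassing and Miwa [15]. With ergodicity alone, the known bounds are much weaker.

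We consider this last situation for a diffusion confined to the compact leaves of a foliation and perturbed by a transversal drift $\varepsilon K$. Let $\eta_p(t)$ be the rate in $L^p$ of the ergodic theorem on the leaves. Extending work of Li [18] on integrable Hamiltonian systems, Gonzales-Gargate and Ruffino [9, Theorem 4.1] bounded the $L^p$ error on a slow time interval $[0,T]$ by a multiple of
$$\varepsilon^\alpha+\eta_p\big(T|\ln\varepsilon|^{2\beta/p}\big),\qquad \alpha<1,\quad \beta<1/2.$$
Högele and Ruffino [13] extended this to Lévy noise. The best general bound we know of is
$$\varepsilon^\alpha+\eta_p(cT|\ln\varepsilon|),$$
due to Högele and da Costa [12], who also allow jumps. See [3] for noncompact leaves.

For the diffusions of [9], we replace these bounds by
$$\bar\eta(|\ln\varepsilon|),$$
where $\bar\eta\le\eta_p$ involves only expectations. For example, when $\bar\eta(t)\asymp1/t$ and $\eta_2(t)\asymp t^{-1/2}$, the $L^2$ bound improves from $|\ln\varepsilon|^{-1/2}$ to $|\ln\varepsilon|^{-1}$. The constant does not depend on $p$, and the logarithmic estimate of [9] on the probability of an early exit becomes $e^{-c/\varepsilon}$. We then prove that the new rate is optimal for every possible $\bar\eta$. In particular, a polynomial ergodic rate does not imply a polynomial averaging rate, even when the only invariant measure on each leaf is a smooth volume.

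*The set-up.* Let $M$ be a smooth manifold with a foliation of dimension $n$ and codimension $d$. We work in a neighborhood $U$ of a compact leaf $L$, identified with $L\times V$, where $V\subset\mathbf R^d$ is bounded and open. The leaves in $U$ are the fibers of the projection $\pi:U\to V$. After shrinking $V$, we may assume that this identification extends to a neighborhood of $\bar U=L\times\bar V$.

Let $X_0,\dots,X_r$ be smooth vector fields tangent to the leaves, and let $K$ be any smooth vector field. The unperturbed and perturbed equations are
$$dx_t=X_0(x_t)\,dt+\sum_{k=1}^rX_k(x_t)\circ dB^k_t,$$
$$dy^\varepsilon_t=(X_0+\varepsilon K)(y^\varepsilon_t)\,dt+\sum_{k=1}^rX_k(y^\varepsilon_t)\circ dB^k_t,\qquad y^\varepsilon_0=x_0.$$
We write $P_t$ and $\mathcal L=X_0+\frac12\sum_kX_k^2$ for the semigroup and generator of $x_t$, and $\tau^\varepsilon$ for the exit time of $y^\varepsilon$ from $U$. The transversal part of the perturbation is $g=d\pi(K)$. We use the maximum norm on $\mathbf R^d$, and $\|\cdot\|$ denotes the supremum norm on $\bar U$.

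Sections 2 and 3 contain the lemmas. Instead of comparing perturbed and unperturbed trajectories, we use the classical method of the Poisson equation (see Pardoux and Veretennikov [20]), with the approximate solutions familiar from the mean ergodic theorem. Section 4 contains the upper bound (Theorem 4.1), the polynomial rates (Corollary 4.2) and the proof of optimality (Theorem 4.4).

## 2. Preliminary results

The only information we need about the sensitivity of the flow is the following standard fact.

**Lemma 2.1.** *The function $P_tg(x)$ is smooth in $(t,x)$ and satisfies $\partial_tP_tg=\mathcal LP_tg$. There are $C,\lambda>0$ such that $\|KP_tg\|\le Ce^{\lambda t}$ for all $t\ge0$.*

*Proof.* Multiply $g$ and the $X_k$ by a cutoff function of $\pi$ equal to $1$ near $\bar V$. We may then regard them as defined on the product of $L$ with a large torus. On this compact manifold the equation generates a smooth flow $F_t$ whose derivatives have all moments, locally uniformly in time [17]. This gives the first assertion. Put $m=\sup_{x,\,t\le1}\mathbf E|DF_t(x)|$. The chain rule and the independence of the increments of the flow give $\mathbf E|DF_t(x)|\le m^{t+1}$, which proves the second. ∎

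The next lemma controls fluctuations without any bound on the quadratic variation. It is a variant of the Hoeffding inequalities of Glynn and Ormoneit [8] and Choi and Li [2]. The proof uses the exponential martingale of Donsker and Varadhan [4].

**Lemma 2.2.** *Let $Y_t=Y_0+M_t-\int_0^tw_s\,ds$ be a real semimartingale, where $M_t$ is a continuous local martingale. Suppose that $|Y|\le b_1$ and $|w|\le b_2$. Then, for $a,t_0>0$,*
$$\mathbf P\Big(\sup_{t\le t_0}\Big|\int_0^tw_s\,ds\Big|\ge a\Big)\le4\exp\Big(-\frac{a^2}{8b_1b_2t_0}\Big).$$

*Proof.* We may assume $a\le b_2t_0$. Set $\theta=a/(4b_1b_2t_0)$ and $u_t=1+\theta Y_t$, so that $3/4\le u_t\le5/4$. By Itô's formula,
$$E_t=u_t\exp\Big(\int_0^t\frac{\theta w_s}{u_s}\,ds\Big)$$
is a positive local martingale. Moreover,
$$\frac{\theta w}{u}=\theta w-\frac{\theta^2wY}{u}\ge\theta w-2\theta^2b_1b_2.$$
If $\int_0^tw_s\,ds\ge a$ for some $t\le t_0$, it follows that
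$$E_t\ge\tfrac34\exp(\theta a-2\theta^2b_1b_2t_0)=\tfrac34\exp\big(a^2/(8b_1b_2t_0)\big).$$
By the maximal inequality for positive supermartingales, this event has probability at most $\frac53\exp(-a^2/(8b_1b_2t_0))$. Apply the same argument to $-Y$. ∎

## 3. Expected averages on the leaves

We make a single assumption.

**Hypothesis (H).** *There is a Lipschitz function $Q:\bar V\to\mathbf R^d$ such that, for every $x\in\bar U$,*
$$\frac1t\int_0^tP_sg(x)\,ds\longrightarrow Q(\pi(x))\qquad\text{as }t\to\infty.$$

This follows from the assumptions of [9], where $Q(v)$ is the average of $g$ against an ergodic measure on $\pi^{-1}(v)$.

*Two rates of convergence.* Put $f=g-Q\circ\pi$ and $I_t=\int_0^tP_sf\,ds$. Since $x_t$ stays on its leaf, $P_sf=P_sg-Q\circ\pi$. Define
$$\bar\eta(t)=\sup_{u\ge t}\frac{\|I_u\|}{u},\qquad
\eta_p(t)=\sup_{u\ge t}\ \sup_{x_0\in\bar U}\Big\|\frac1u\int_0^uf(x_s)\,ds\Big\|_{L^p}.$$
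Thus $\eta_p$ is the smallest nonincreasing rate that can be used in [9, 12, 13], and $\bar\eta\le\eta_p$. If $f\equiv0$, averaging is exact, so we exclude this case.

**Lemma 3.1.** *We have $\bar\eta(t)\to0$ as $t\to\infty$, and*
$$\|I_s\|\le s\bar\eta(s)\le3t\bar\eta(t)\qquad(0<s\le t).\tag{1}$$
*In particular, there is $c>0$ such that $\bar\eta(t)\ge c/t$ for $t\ge1$.*

*Proof.* Suppose that $|I_{t_j}(z_j)|/t_j\ge c>0$ for some $t_j\to\infty$ and $z_j\in\bar U$. A subsequence of the measures $t_j^{-1}\int_0^{t_j}P_s(z_j,\cdot)\,ds$ converges to an invariant probability measure $\nu$. Since $f$ is continuous, $|\int f\,d\nu|\ge c$. But $\int f\,d\nu=\int t^{-1}I_t\,d\nu$, which tends to zero by (H) and dominated convergence. This contradiction proves the first assertion.

The identity $I_s=I_{s+t}-P_sI_t$ gives $\|I_s\|\le3t\bar\eta(t)$ for $s\le t$. Hence $s\|I_u\|/u\le3t\bar\eta(t)$ for $s\le u\le t$. The same inequality is immediate for $u\ge t$, and (1) follows. Finally, $I_s\ne0$ for small $s>0$, because $I_s/s\to f$. ∎

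The quantity to be estimated along the perturbed trajectory is
$$\Delta_\varepsilon=\sup_{t\le T}\ \varepsilon\Big|\int_0^{(t/\varepsilon)\wedge\tau^\varepsilon}f(y_s^\varepsilon)\,ds\Big|.$$

**Lemma 3.2.** *Let $h=H+q\circ\pi$ take values in $\mathbf R^d$, with $H$ smooth near $\bar U$ and $q$ Lipschitz. Put*
$$\delta=\|f+\mathcal LH\|+\varepsilon\big(\|KH\|+\operatorname{Lip}(q)\|g\|\big).$$
*Then, for $a>0$ and $1\le p<\infty$,*
$$\mathbf P(\Delta_\varepsilon>T\delta+a)\le4d\exp\Big(-\frac{a^2}{16\,\varepsilon T\|f\|\,\|h\|}\Big),\tag{2}$$
$$\|\Delta_\varepsilon\|_{L^p}\le T\delta+C\sqrt{p\,\varepsilon\|h\|},\tag{3}$$
*where $C$ depends only on $d$, $T$ and $\|f\|$.*

*Proof.* Since $\Delta_\varepsilon\le T\|f\|$, we may assume $\delta<\|f\|$. Before the exit time, $d\pi(y^\varepsilon_t)=\varepsilon g(y^\varepsilon_t)\,dt$. Hence $q(\pi(y_t^\varepsilon))$ is Lipschitz in $t$, with constant $\varepsilon\operatorname{Lip}(q)\|g\|$. Together with Itô's formula for $H$, this gives
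$$h(y^\varepsilon_{t\wedge\tau^\varepsilon})=h(x_0)+M_t-\int_0^tw_s\,ds,$$
where $|w_s-f(y_s^\varepsilon)|\le\delta$ before $\tau^\varepsilon$ and $w_s=0$ afterwards. In particular $|w|\le2\|f\|$, and
$$\Delta_\varepsilon\le T\delta+\varepsilon\sup_{t\le T/\varepsilon}\Big|\int_0^tw_s\,ds\Big|.$$
Apply Lemma 2.2 to each coordinate, with time $T/\varepsilon$ and level $a/\varepsilon$. This proves (2), and integration of the tail gives (3). ∎

The equation $\mathcal Lh=-f$ need not have a smooth solution, so we solve it approximately. Set
$$D(S)=\int_0^S\big(1+\|KP_sg\|\big)\,ds.$$

**Lemma 3.3.** *For every $S>0$, Lemma 3.2 applies to $h_S=\frac1S\int_0^SI_u\,du$, with*
$$\|h_S\|\le3S\bar\eta(S),\qquad \delta\le\bar\eta(S)+C\varepsilon D(S).$$

*Proof.* The first bound follows from (1). For the second, write $h_S=H-\frac S2Q\circ\pi$, where $H=\int_0^S(1-s/S)P_sg\,ds$. Lemma 2.1 and integration by parts give
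$$\mathcal LH=-g+\frac1S\int_0^SP_sg\,ds.$$
Thus $f+\mathcal LH=I_S/S$. Also $\|KH\|+\frac S2\operatorname{Lip}(Q)\|g\|\le CD(S)$. ∎

## 4. An optimal averaging principle

Let $v(t)$ solve the averaged equation
$$\dot v=Q(v),\qquad v(0)=\pi(x_0).$$
Fix $T,\gamma>0$. Call $x_0\in U$ *admissible* if $v(t)$ stays at distance at least $\gamma$ from $\partial V$ for $t\le T$. The averaging error is
$$\mathcal E_\varepsilon=\sup_{t\le T}\big|\pi\big(y^\varepsilon_{(t/\varepsilon)\wedge\tau^\varepsilon}\big)-v(t)\big|.$$
Constants may depend on the system, on $T$ and on $\gamma$. Unless indicated, they do not depend on $\varepsilon$, $p$ or $x_0$.

**Theorem 4.1.** *Assume (H). There are $C,c,\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$ and every admissible $x_0$.*

1. *For $1\le p\le\varepsilon^{-1}|\ln\varepsilon|^{-2}$,*
$$\|\mathcal E_\varepsilon\|_{L^p}\le C\,\bar\eta(|\ln\varepsilon|).$$
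*Moreover,*
$$\mathbf P\big(\mathcal E_\varepsilon>C\,\bar\eta(|\ln\varepsilon|)\big)\le4d\exp\Big(-\frac1{\varepsilon|\ln\varepsilon|^2}\Big).$$

2. *For $1\le p<\infty$,*
$$\|\mathcal E_\varepsilon\|_{L^p}\le C\inf_{S>0}\big\{\bar\eta(S)+\varepsilon D(S)+p\,\varepsilon S\big\}.$$

3. *The exit time satisfies $\mathbf P(\varepsilon\tau^\varepsilon\le T)\le4d\,e^{-c/\varepsilon}$.*

*Proof.* Let $\ell=\operatorname{Lip}(Q)$. For $t\le T\wedge\varepsilon\tau^\varepsilon$,
$$\pi(y^\varepsilon_{t/\varepsilon})-v(t)=\varepsilon\int_0^{t/\varepsilon}f(y^\varepsilon_s)\,ds+\int_0^t\big[Q(\pi(y^\varepsilon_{s/\varepsilon}))-Q(v(s))\big]\,ds.$$
By Gronwall's lemma, the left side has norm at most $e^{\ell T}\Delta_\varepsilon$. Consequently,
$$\{\varepsilon\tau^\varepsilon\le T\}\subset\{\Delta_\varepsilon\ge\gamma e^{-\ell T}\}.\tag{4}$$
Since $\mathcal E_\varepsilon\le\operatorname{diam}V$, we obtain, whether or not an exit occurs,
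$$\mathcal E_\varepsilon\le C\Delta_\varepsilon.\tag{5}$$
Part 2 now follows from (3), Lemma 3.3 and the inequality $\sqrt{p\varepsilon S\bar\eta(S)}\le p\varepsilon S+\bar\eta(S)$.

For part 1, put $R=|\ln\varepsilon|$ and $S=R/(2\lambda)$, where we take $\lambda\ge1$ in Lemma 2.1. Lemmas 2.1 and 3.1 give
$$\bar\eta(S)\le6\lambda\bar\eta(R),\qquad \varepsilon D(S)\le C\sqrt\varepsilon\le C\bar\eta(R),\qquad p\,\varepsilon S\le1/R\le C\bar\eta(R).$$
The moment bound therefore follows from part 2. For the same $S$ we have $\delta\le C\bar\eta(R)$ and $\|h_S\|\le9R\bar\eta(R)$. Take $a=C_1\bar\eta(R)$ in (2). The exponent there has absolute value at least
$$\frac{c\,C_1^2\,\bar\eta(R)}{\varepsilon R}\ge\frac{c'C_1^2}{\varepsilon R^2}.$$
Choosing $C_1$ large proves the tail bound.

For part 3, fix $S$ with $T\bar\eta(S)\le\gamma e^{-\ell T}/4$. For small $\varepsilon$ we then have $T\delta\le\gamma e^{-\ell T}/3$. Apply (4), and then (2) with $a=\gamma e^{-\ell T}/2$. ∎

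The same estimates give polynomial rates when sensitivity grows slowly or mixing is fast. Part (c) below gives a strong rate under the assumptions on the fast motion for which Li [19] proves weak convergence.

**Corollary 4.2.** *Let $1\le p<\infty$ and let $\varepsilon$ be small.*

(a) *If (H) holds, $\bar\eta(t)\le Ct^{-b}$ and $\|KP_tg\|\le C(1+t)^k$, with $b>0$ and $k\ge0$, then $\|\mathcal E_\varepsilon\|_{L^p}\le Cp\,\varepsilon^{b/(b+k+1)}$.*

(b) *If (H) holds and $\|P_tf\|\le Ce^{-bt}$ with $b>0$, then $\|\mathcal E_\varepsilon\|_{L^p}\le C(\varepsilon^{b/(b+\lambda)}+\sqrt{p\varepsilon})$, with $\lambda$ as in Lemma 2.1.*

(c) *Suppose that on every leaf near $\bar U$ the invariant probability measure is unique, and that $X_0,\dots,X_r$ and their iterated brackets span the tangent spaces of the leaf. Then (H) holds and $\|\mathcal E_\varepsilon\|_{L^p}\le C\sqrt{p\varepsilon}$.*

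*Proof.* For (a), take $S=\varepsilon^{-1/(b+k+1)}$ in Theorem 4.1(2).

For (b), use (3) and (5) with $h=I_S$, that is, with $H=\int_0^SP_sg\,ds$ and $q=-SQ$. Then $\|h\|\le C$ and $f+\mathcal LH=P_Sf$, so $\delta\le C(e^{-bS}+\varepsilon e^{\lambda S})$. Take $S=|\ln\varepsilon|/(b+\lambda)$.

For (c), let $\mathcal L_v$ be the generator on the leaf over $v$. We use Hörmander's theorem [14] in the following form; see [19, Section 3] for families of operators. The operator $\mathcal L_v$ and its adjoint are hypoelliptic, and there is $\kappa>0$ such that both satisfy
$$\|u\|_{H^{s+\kappa}}\le C_s\big(\|\mathcal L_vu\|_{H^s}+\|u\|_{H^s}\big),\qquad u\in C^\infty(L),\tag{6}$$
locally uniformly in $v$. As a consequence the Fredholm alternative holds: a smooth function lies in $\mathcal L_vC^\infty(L)$ exactly when it is orthogonal to $\ker\mathcal L_v^*$.

An element of $\ker\mathcal L_v^*$ is a signed invariant measure. Its positive and negative parts are invariant, so it is a multiple of the unique invariant probability measure $\mu_v$. If $\mathcal L_vu=0$, then $u=t^{-1}\int_0^tP_su\,ds\to\int u\,d\mu_v$, so $u$ is constant. Fix a smooth volume on $L$. It follows that
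$$A_v(u,b)=b-\mathcal L_vu$$
is a bijection from $\{u\in C^\infty(L):\int u=0\}\times\mathbf R$ onto $C^\infty(L)$.

For each $s\ge0$, we claim that $\|u\|_{H^s}+|b|\le C_s\|A_v(u,b)\|_{H^s}$, locally uniformly in $v$. Otherwise there are $v_j\to v$ and pairs $(u_j,b_j)$ of norm one with $A_{v_j}(u_j,b_j)\to0$ in $H^s$. By (6) and Rellich's theorem, a subsequence converges to a nonzero solution of $A_v(u,b)=0$. This solution is smooth by hypoellipticity, which contradicts injectivity.

Now let $\phi_v$ be a smooth family of functions on $L$. The identity $A_w^{-1}-A_v^{-1}=A_w^{-1}(A_v-A_w)A_v^{-1}$ shows that $A_v^{-1}\phi_v$ is continuous, and then differentiable, in every Sobolev norm. Its derivative is
$$A_v^{-1}\big(\partial_v\phi_v-(\partial_vA_v)A_v^{-1}\phi_v\big),$$
so it is smooth by iteration. Applying this to the coordinates of $g$ gives $g=Q\circ\pi-\mathcal LH$ with $Q$ and $H$ smooth. Hence (H) holds. Use (3) and (5) with $h=H$, for which $\delta=\varepsilon\|KH\|$. ∎

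The order in (c) is sharp. For Brownian motion on a circle and $K=\cos\theta\,\partial_v$, the transversal displacement $\varepsilon\int_0^{T/\varepsilon}\cos B_s\,ds$ has variance asymptotic to $2T\varepsilon$.

**Remark 4.3.** Suppose that the limit $Q$ in (H) is only continuous, as is automatic for uniquely ergodic leaves. Lemmas 3.1 and 3.2 remain valid. Taking $q=0$ and the function $H$ of Lemma 3.3, for which $\|H\|\le S\|g\|$, we still obtain $\|\Delta_\varepsilon\|_{L^p}\le C_p\,\bar\eta(|\ln\varepsilon|)$. Thus the slow motion solves the integral form of the averaged equation up to this error, even if that equation has several solutions.

*On the order of the estimate.* Call $\rho:[1,\infty)\to(0,1]$ a *rate* if $\rho(1)=1$, $\rho$ is nonincreasing and tends to zero, and $t\rho(t)$ is nondecreasing. A rate is continuous and satisfies
$$\rho(u)\min(1,u/t)\le\rho(t)\qquad(u,t\ge1).\tag{7}$$
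Every $\bar\eta$ is comparable to a rate. Indeed, $t^{-1}\sup_{s\le t}s\bar\eta(s)$ has both monotonicity properties, and by (1) it lies between $\bar\eta(t)$ and $3\bar\eta(t)$. The next theorem therefore covers all possible behaviors.

**Theorem 4.4.** *Let $\rho$ be any rate. There are smooth systems satisfying (H), with $Q=0$, of each of the following kinds.*

1. *The leaves have any prescribed dimension $n\ge1$, and $\bar\eta\asymp\rho$. For every small $\varepsilon$, some admissible initial point gives $\mathcal E_\varepsilon\ge c\,\rho(|\ln\varepsilon|)$ almost surely.*

2. *The leaves have any prescribed dimension $n\ge3$. The unperturbed diffusion is the same on all leaves and is uniquely ergodic, and $\bar\eta\asymp\eta_p\asymp\rho$ for all $p$. For one fixed initial point and all small $\varepsilon$,*
$$\mathcal E_\varepsilon\ge c\,\rho(|\ln\varepsilon|)\quad\text{almost surely}.$$

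3. *Suppose also that $t\rho(t)\to\infty$. The unperturbed diffusion is the same on all leaves, its only invariant probability measure on a leaf is a smooth positive volume, and $\bar\eta\le C\rho$. For one fixed initial point and a sequence $\varepsilon_k\to0$, we have $\mathbf E\,\mathcal E_{\varepsilon_k}\ge c\,\rho(|\ln\varepsilon_k|)$.*

The next three subsections prove the three parts. In parts 1 and 2, the inequality $\bar\eta\ge c\rho$ follows from the lower bound on the error and Theorem 4.1, so we do not need to check it separately.

Each system is defined on $L\times\mathbf R^d$ and has bounded $g$. We take $V$ to be a cube so large that the initial points used are admissible and no exit occurs before time $T/\varepsilon$. Then
$$\mathcal E_\varepsilon\ge\varepsilon\Big|\int_0^{T/\varepsilon}g(y^\varepsilon_s)\,ds\Big|.$$
We also fix three smooth functions:

- $\psi(w)=2^{-1/|w|}$, with $\psi(0)=0$;
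- $\zeta:\mathbf R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-7/8,7/8]$;
- $\chi\ge0$, compactly supported in $(0,1)$, with $\int\chi=1$.

### 4.1. An example with circular leaves

In this example the perturbation cancels a small drift and creates a fixed point. It suffices to treat $n=1$, since the leaves can be multiplied by a torus on which nothing moves.

For $j\ge1$, choose $t_j$ with $\rho(t_j)=2^{-j}$. Then $t_j\ge2^j$. Let $\sigma$ be an even function, constant on $[1,\infty)$, with $\sigma(0)=0$ and $\sigma(1/j)=e^{-t_j}$. Between these points, interpolate by rescaled copies of a fixed smooth monotone step that is constant near its endpoints. The $k$th derivative on $[1/(j+1),1/j]$ is $O(j^{2k}e^{-2^j})$, so $\sigma$ is smooth. By construction,
$$\tfrac12\psi(w)\le\rho(|\ln\sigma(w)|)\le2\psi(w)\qquad(w\ne0).\tag{8}$$

Let $L=\mathbf R\cup\{\infty\}$ be the projective line, on which $\partial_x$ and $x\partial_x$ are smooth. Take $d=2$ and
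$$X_0=(x+\sigma(v_1))\partial_x,\qquad X_1=x\partial_x,\qquad K=-\partial_x+\psi(v_1)\zeta(x)\partial_{v_2}.$$
If $v_1=0$ or $x=\infty$, then $g$ vanishes along the unperturbed trajectory. Otherwise, writing $\sigma=\sigma(v_1)$,
$$x_t=e^{t+B_t}(x+\sigma J_t),\qquad J_t=\int_0^te^{-s-B_s}\,ds.$$
By Dufresne's identity [5], $2/J_\infty$ has the Gamma law of shape $2$ and scale $1$. Thus $J_\infty$ has a bounded density and mean $2$.

Write $J_\infty=J_t+e^{-t-B_t}J'$, where $J'$ has the law of $J_\infty$. If $|x_t|\le1$, $B_t\ge-t/2$ and $J'\le e^{t/4}$, then $|x/\sigma+J_\infty|\le2e^{-t/4}/\sigma$. Therefore, uniformly in $x$,
$$\mathbf P(|x_t|\le1)\le e^{-t/8}+2e^{-t/4}+Ce^{-t/4}/\sigma.$$
Since a probability is also at most $1$, we get $\int_0^\infty\mathbf P(|x_t|\le1)\,dt\le C|\ln\sigma|$. By (8) and (7),
$$\frac{|I_t|}{t}\le C\rho(|\ln\sigma|)\min\big(1,|\ln\sigma|/t\big)\le C\rho(t).$$
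Hence (H) holds with $Q=0$, and $\bar\eta\le C\rho$.

Given a small $\varepsilon$, start at $x=0$, $v_2=0$ and a value $v_1\in(0,1)$ with $\sigma(v_1)=\varepsilon$. The perturbed process stays at $x=0$, so
$$\mathcal E_\varepsilon=T\psi(v_1)\ge\tfrac T2\rho(|\ln\varepsilon|).$$
This proves part 1. ∎

### 4.2. A uniquely ergodic example

We first realize the prescribed rate as a slow approach to an equilibrium.

**Lemma 4.5.** *There is a smooth odd function $b$, positive on $(0,1]$, such that the solution of $\dot Z=-b(Z)$, $Z(0)=1$, satisfies*
$$\Psi(t):=\int_0^t\psi(Z(s))\,ds\asymp t\rho(t)\qquad(t\ge1).$$

*Proof.* Let $G_0(t)=t$ on $[0,1]$ and $G_0(t)=t\rho(t)$ for $t\ge1$. Let $G$ be its least concave majorant. Since $G_0(s)\le(1+s/t)G_0(t)$, we have $G_0\le G\le2G_0$. The derivative $G'$ decreases from $1$ to $0$. For $j\ge1$, let $l_j$ be the length of the interval on which $2^{-j}<G'\le2^{1-j}$, and put $m_j=l_j+2^{j/2}$.

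For a nonnegative sequence $k=(k_j)$, define
$$\Gamma_k(t)=\sup\Big\{\sum_j2^{-j}u_j:\ 0\le u_j\le k_j,\ \sum_ju_j\le t\Big\}.$$
The supremum is obtained by filling the coordinates in order. Hence
$$\Gamma_l\le G\le2\Gamma_l,\qquad \Gamma_l\le\Gamma_m\le\Gamma_l+\sum_{j\ge1}2^{-j/2}\le\Gamma_l+3.$$

Let $\mathcal J_j=[1/(j+1),1/j]$. Choose smooth functions $0\le\beta_j\le1$, equal to $1$ on $\mathcal J_j$ and supported within distance $|\mathcal J_{j+1}|/3$ of it, with $k$th derivatives $O(j^{2k})$. Put $b=\sum_j\beta_j|\mathcal J_j|/m_j$ on $(0,\infty)$. Since $m_j\ge2^{j/2}$, its odd extension is smooth.

On $\mathcal J_j$ we have $b\ge|\mathcal J_j|/m_j$, with equality on the middle third. Thus $Z$ spends between $m_j/3$ and $m_j$ units of time in $\mathcal J_j$, where $2^{-j-1}\le\psi\le2^{-j}$. It follows that $\Gamma_m/6\le\Psi\le\Gamma_m$. As $G(t)\ge1$ for $t\ge1$, the lemma follows. ∎

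*The unperturbed system.* We take $L=S^3$. For $n>3$, multiply by a torus carrying an independent Brownian motion; this preserves unique ergodicity because the invariant measure on $S^3$ will be a point mass.

The drift is built in the manner of the geometric Lorenz flow [10]. Near the cube $N=[-1,1]^3\subset\mathbf R^3\subset S^3$, set
$$X_0=x\partial_x-2y\partial_y-b(z)\partial_z.\tag{9}$$
Orbits leave $N$ only through the faces $x=\pm1$. An orbit entering at $(x,1,z)$, with $x\ne0$, stays for time $\ln(1/|x|)$. It leaves through the face given by the sign of $x$, with $y=x^2$.

Attach two disjoint tubes $N_\pm$ that meet $N$ only at their ends. Each has coordinates $(s,y,z)\in[0,1]\times[-1,1]^2$ in which $X_0=\partial_s$. The point $(0,y,z)$ of $N_\pm$ is the point $(\pm1,y,z)$ of $N$. The point $(1,y,z)$ is attached to
$$\Big(-\frac y4,\ 1,\ \frac34-\frac z8\Big)\ \text{ for }N_+,\qquad\Big(-\frac y4,\ 1,\ \frac z8\Big)\ \text{ for }N_-.$$
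Near the ends, the tube coordinates are given by the flow of (9). The two arrival rectangles are disjoint and interior to the face $y=1$, and the signs make the orientations at the two ends of each tube agree. The coordinates therefore extend along tubular neighborhoods of two disjoint arcs. Extend $X_0$ smoothly to $S^3$.

The compact set $W=N\cup N_+\cup N_-$ is forward invariant, and every orbit in $W$ meets the interior of $N$. Let $X_1,X_2,X_3$ be a frame of $S^3$ multiplied by a smooth function whose zero set is exactly $W$. Once in $W$, the diffusion follows the flow of $X_0$.

After its first visit to a tube, an orbit in $W$ has $y>0$. After its second, it has $x<0$ and $y>0$, and from then on it uses only $N_-$. Thus *every orbit in $W$ visits $N_+$ at most twice*.

*Unique ergodicity.* An orbit in $W$ that eventually remains in $N$ converges to the origin. For any other orbit, the successive entrance coordinates obey $x\mapsto-x^2/4$, so the durations of its passages through $N$ tend to infinity. In each passage, the time spent outside a given neighborhood of the origin is bounded by a constant. The empirical measures of every orbit in $W$ therefore converge to $\delta_0$.

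The points whose $X_0$-orbit meets the interior of $N$ form an open neighborhood of $W$. Outside $W$, the control system $\dot x=X_0+\sum_ku_kX_k$ can follow any smooth path. So from any point it can reach that neighborhood, and then, with zero control, the interior of $N$. By the support theorem [22], an open set reached by this control system at time $t$ contains $x_t$ with positive probability. Thus the absorbing set $W$ is reached with positive probability from every point. Every invariant probability measure is therefore carried by $W$, and so equals $\delta_0$.

*The perturbation.* Take $d=1$. Define
$$g=\psi(z)\zeta(x)\zeta(y)\zeta(z)\ \text{ on }N,\qquad g=0\ \text{ elsewhere}.$$
The visits to $N_+$ divide an orbit in $W$ into at most three pieces. A passage through $N_-$ does not increase $|z|$. Hence, on each piece, $|z|\le Z(u)$ after a total time $u$ spent in $N$. For every initial point, almost surely,
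$$0\le\int_0^tg(x_s)\,ds\le3\Psi(t).$$
Thus (H) holds with $Q=0$, and $\eta_p\le C\rho$ for all $p$.

Let $K=K_0+g\,\partial_v$, where $K_0$ is a smooth field on $S^3$ that vanishes on $N$ and equals $-\chi(s)\partial_y$ on $N_+$. Start at $(1,0,0)\in N$.

Suppose the perturbed orbit enters $N_+$ with $0\le y\le\varepsilon/2$. It returns to $N$ with
$$x=(\varepsilon-y)/4\in[\varepsilon/8,\varepsilon/4],\qquad z\in[5/8,7/8].$$
It then enters $N_+$ again, with $y=x^2\le\varepsilon/2$. By induction, it repeats this cycle forever and never meets the noise.

Put $R=|\ln\varepsilon|$. Each cycle lasts at most $R+4$. Choose $t_*$ with $Z(t_*)=5/8$. At time $u\in[1,R]$ after an entrance into $N$, all three cutoffs equal $1$ and $z\ge Z(u+t_*)$. For $R\ge2$, the integral of $g$ over a cycle is therefore at least
$$\Psi(R+t_*)-\Psi(1+t_*)\ge\Big(1-\frac{\Psi(1+t_*)}{\Psi(2+t_*)}\Big)\Psi(R)\ge cR\rho(R).$$
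For small $\varepsilon$, at least $T/(2\varepsilon R)$ cycles are completed by time $T/\varepsilon$. Hence $\mathcal E_\varepsilon\ge c\rho(R)$, which proves part 2. ∎

*Comparison with the earlier bounds.* Take $\rho(t)=1/t$ and $n=4$, and add $\cos\theta$ to $g$, where $\theta$ is the Brownian coordinate on the circle factor. The new term contributes $O(\sqrt\varepsilon)$ to the $L^2$ error. We then have
$$\bar\eta(t)\asymp t^{-1},\qquad\eta_2(t)\asymp t^{-1/2},\qquad\|\mathcal E_\varepsilon\|_{L^2}\asymp|\ln\varepsilon|^{-1}.$$
Theorem 4.1 gives the exact order here, while $\eta_2(c|\ln\varepsilon|)$ is of the order of its square root.

### 4.3. An example with a smooth invariant measure

Here the perturbation turns an irrational direction into a rational one. Liouville numbers and lacunary observables were used in a similar way by Galatolo [7] to limit statistical stability. The link between near periodicity and logarithmic delays in equidistribution appears, for affine random walks, in He, Lakrec and Lindenstrauss [11].

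Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. It has the eigenvector $\mathbf e=(1,(\sqrt5-1)/2)$, with eigenvalue $\Lambda>1$. With $\mathbf T^2=\mathbf R^2/\mathbf Z^2$, form $\Sigma$ from $\mathbf T^2\times\mathbf T^2\times[0,1]$ by identifying $(x,x',1)$ with $(Ax,Ax',0)$. Let $L=\Sigma\times(\mathbf R/2\pi\mathbf Z)$, with coordinates $(x,x',s,\theta)$, $0\le s<1$.

For $\beta\in\mathbf R$, let $P_t^\beta$ be the semigroup of
$$X_0=\partial_s+\chi(s)\cos\theta\,(\mathbf e,\beta\mathbf e),\qquad X_1=\partial_\theta,$$
where $(\mathbf e,\beta\mathbf e)$ is a vector in the $(x,x')$ directions. Both fields preserve Lebesgue measure.

**Lemma 4.6.** *Let $\phi=F(s,\theta)e^{2\pi i\,m\cdot(x,x')}$, with $F$ measurable, $|F|\le1$ and $m\in\mathbf Z^4$. If $\kappa=m\cdot(\mathbf e,\beta\mathbf e)\ne0$, then*
$$\int_0^\infty\|P^\beta_t\phi\|\,dt\le C\big(1+\ln^+(1/|\kappa|)\big),$$
*with $C$ independent of $\beta$, $m$ and $F$.*

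*Proof.* Call a time interval in which $s$ runs from $0$ to $1$ a lap. Number the complete laps in $[0,t]$ backwards by $j=1,\dots,J$, so that $J\ge t-2$. Let $\theta^{(j)}$ be the path of $\theta$ during lap $j$. Modulo $1$,
$$m\cdot(x_t,x_t')=\Theta+\kappa\sum_{j=1}^J\Lambda^j\int_0^1\chi(u)\cos\theta^{(j)}_u\,du,\tag{10}$$
where $\Theta$ depends only on the initial point and on the path of $\theta$ outside these laps.

Fix a smooth function $\omega$ on $[0,1]$ that vanishes at the endpoints and equals $1$ on the support of $\chi$. Put
$$\xi_j=\frac{\int_0^1\omega'(u)\,d\theta_u^{(j)}}{\int_0^1\omega'(u)^2\,du},\qquad\tilde\theta^{(j)}=\theta^{(j)}-\xi_j\omega,$$
and let $\tilde\theta=\theta$ outside the complete laps. The $\xi_j$ are independent, identically distributed, nondegenerate Gaussian variables. They are uncorrelated with the Gaussian process $\tilde\theta$, hence independent of it.

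The $j$th integral in (10) equals $|w_j|\cos(\xi_j+\arg w_j)$, where $w_j=\int_0^1\chi(u)e^{i\tilde\theta_u^{(j)}}du$. The modulus $|w_j|$ depends only on the Brownian increments within lap $j$, and it is close to $1$ when these are uniformly small. The events $\{|w_j|\ge1/2\}$ are therefore independent and have a common probability $p_0>0$.

The law of $\cos(\xi_1+\alpha)$ is absolutely continuous and depends continuously on $\alpha$ in total variation. By the Riemann–Lebesgue lemma and compactness, there is $u_0$ such that
$$\big|\mathbf E\,e^{iu\cos(\xi_1+\alpha)}\big|\le\tfrac12\qquad\text{for all }|u|\ge u_0\text{ and all }\alpha.$$
Conditioning on $\tilde\theta$ now gives $\|P_t^\beta\phi\|\le(1-p_0/2)^{J'}$, where $J'$ is the number of $j\le J$ with $\pi|\kappa|\Lambda^j\ge u_0$. Since $J'\ge0$ and $J'\ge t-C(1+\ln^+(1/|\kappa|))$, the lemma follows by integration. ∎

*The choice of parameters.* Choose integers $1=n_1<n_2<\cdots$, and put $q_k=2^{n_k}$ and $a_k=\rho(n_{k+1})$. Since $\rho(t)\to0$ and $t\rho(t)\to\infty$, we can take each $n_{k+1}$ so large that
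$$n_{k+1}\ge(k+1)n_k,\qquad a_k\le q_k^{-k},\qquad a_k\le\tfrac12a_{k-1},\qquad n_{k+1}a_k\ge2n_ka_{k-1},\tag{11}$$
the last two conditions being imposed for $k\ge2$. Set
$$\beta=\sum_{j\ge1}\frac1{q_j},\qquad\frac{p_k}{q_k}=\sum_{j\le k}\frac1{q_j},\qquad\varepsilon_k=\beta-\frac{p_k}{q_k}\in\Big[\frac1{q_{k+1}},\frac2{q_{k+1}}\Big].$$

The number $\beta$ is a Liouville number, so it does not belong to $\mathbf Q(\sqrt5)$. Hence $\kappa\ne0$ for every $m\ne0$. By Lemma 4.6, an invariant probability measure annihilates all the corresponding functions $\phi$. It is therefore the product of Lebesgue measure in $(x,x')$ with its marginal in $(s,\theta)$. That marginal is invariant for $(s+t,\theta+B_t)$, so it is uniform. Thus normalized Lebesgue measure is the only invariant probability measure.

*The perturbation.* Take $d=1$ and
$$g=\sum_ka_kg_k,\qquad g_k=\chi(s)\cos2\pi(p_kx_1-q_kx_1'),\qquad K=-\chi(s)\cos\theta\,(0,\mathbf e)+g\,\partial_v.$$
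The function $g$ is smooth because $a_k\le q_k^{-k}$. For $g_k$ we have $|\kappa|=q_k\varepsilon_k\ge1/q_{k+1}$, so Lemma 4.6 gives
$$\frac1t\int_0^t\|P^\beta_sg\|\,ds\le C\sum_ka_k\min(1,n_{k+1}/t)\le C\rho(t).$$
For the last inequality, split the sum according to whether $n_{k+1}\ge t$. By (11), each part is at most twice its largest term, and (7) bounds that term by $\rho(t)$. Hence (H) holds with $Q=0$, and $\bar\eta\le C\rho$.

Start at $x=x'=0$, $s=\theta=0$. For $\varepsilon=\varepsilon_k$, the leaf component of the perturbed process has semigroup $P_t^{p_k/q_k}$. The quantity $p_kx-q_kx'\in\mathbf T^2$ is constant during each lap and is multiplied by $A$ at its end, so it remains zero. Therefore $g_k$ has integral $1$ over every lap.

For $j\ne k$, the value of $\kappa$ associated with $g_j$ is now $p_j-q_jp_k/q_k$. It is nonzero, so its modulus is at least $1/q_k$. By Lemma 4.6, the expected integral of $g_j$ over any time interval is bounded in modulus by $Cn_k$. Consequently,
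$$\mathbf E\,\mathcal E_{\varepsilon_k}\ge\varepsilon_k\Big[a_k\Big(\frac T{\varepsilon_k}-1\Big)-Cn_k\sum_ja_j\Big]\ge Ta_k-C\varepsilon_kn_k.$$
Finally, $a_k\ge1/n_{k+1}$, $\varepsilon_k\le2^{1-n_{k+1}}$ and $|\ln\varepsilon_k|\asymp n_{k+1}$. For large $k$, the right side is thus at least $Ta_k/2\ge c\rho(|\ln\varepsilon_k|)$. This proves part 3 and completes the proof of Theorem 4.4. ∎

## References

[1] V. Bakhtin and Y. Kifer. Diffusion approximation for slow motion in fully coupled averaging. *Probab. Theory Related Fields* 129 (2004), 157–181.

[2] M. C. H. Choi and E. Li. A Hoeffding's inequality for uniformly ergodic diffusion process. arXiv:1903.10125.

[3] P. H. da Costa, M. A. Högele and P. R. Ruffino. A strong averaging principle for Lévy diffusions in foliated spaces with unbounded leaves. arXiv:1802.01456.

[4] M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* 28 (1975), 1–47.

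[5] D. Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. *Scand. Actuar. J.* (1990), 39–79.

[6] M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems*. Springer, 1984.

[7] S. Galatolo. Quantitative statistical stability and speed of convergence to equilibrium for partially hyperbolic skew products. arXiv:1702.05996.

[8] P. W. Glynn and D. Ormoneit. Hoeffding's inequality for uniformly ergodic Markov chains. *Statist. Probab. Lett.* 56 (2002), 143–146.

[9] I. I. Gonzales-Gargate and P. R. Ruffino. An averaging principle for diffusions in foliated spaces. *Ann. Probab.* 44 (2016), 567–588.

[10] J. Guckenheimer and R. F. Williams. Structural stability of Lorenz attractors. *Publ. Math. IHÉS* 50 (1979), 59–72.

[11] W. He, T. Lakrec and E. Lindenstrauss. Affine random walks on the torus. arXiv:2003.03743.

[12] M. A. Högele and P. H. da Costa. Strong averaging along foliated Lévy diffusions with heavy tails on compact leaves. arXiv:1507.07530.

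[13] M. Högele and P. Ruffino. Averaging along foliated Lévy diffusions. arXiv:1405.6305.

[14] L. Hörmander. Hypoelliptic second order differential equations. *Acta Math.* 119 (1967), 147–171.

[15] S. Kassing and A. Miwa. Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise. arXiv:2608.23462.

[16] Y. Kifer. Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. arXiv:0710.2405.

[17] H. Kunita. *Stochastic Flows and Stochastic Differential Equations*. Cambridge University Press, 1990.

[18] X.-M. Li. An averaging principle for a completely integrable stochastic Hamiltonian system. *Nonlinearity* 21 (2008), 803–822.

[19] X.-M. Li. Perturbation of conservation laws and averaging on manifolds. arXiv:1705.08857.

[20] E. Pardoux and A. Yu. Veretennikov. On Poisson equation and diffusion approximation 2. *Ann. Probab.* 31 (2003), 1166–1192.

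[21] M. Röckner, X. Sun and L. Xie. Strong and weak convergence in the averaging principle for SDEs with Hölder coefficients. Preprint, 2019.

[22] D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. III (1972), 333–359.
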